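\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Kn}{\mathrm{K3}^{[n]}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title[A short construction of the dual Lagrangian fibration]{A short construction of the dual Lagrangian fibration of known hyper-K\"ahler manifolds}
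\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Y.-J. Kim: for a Lagrangian fibered hyper-K\"ahler manifold $X$ of $\Kn$, $\Kum_n$, OG10 or OG6-type, the dual torus fibration is compactified by a hyper-K\"ahler orbifold $X/K$, where $K$ is a finite group acting trivially on $H^2(X)$. The proof restricts a few integral cohomology classes to a smooth fiber. It uses neither the classification of Lagrangian fibrations up to deformation nor the computation of their polarization types, and it recovers the latter.
\end{abstract}

\maketitle

\section{Introduction}
The smooth fibers of a Lagrangian fibration $\pi : X \to B$ of a compact hyper-K\"ahler manifold are abelian varieties. Mirror symmetry \cite{SYZ96} suggests that their duals should be the fibers of another Lagrangian fibration, whose total space may be an orbifold. Kim \cite{Kim21} constructed this dual fibration for every known deformation type of $X$. Our purpose is to give a simpler proof of his theorem.

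We first recall his definitions. Let $B_0 \subset B$ be the set of regular values of $\pi$ and let $X_0 = \pi^{-1}(B_0)$. The translation groups of the fibers form an abelian scheme $P_0 \to B_0$, under which $X_0$ is a torsor. For a smooth fiber $F$, the image of $H^2(X,\QQ) \to H^2(F,\QQ)$ is a line containing a unique primitive ample class. These classes define a polarization $\lambda : P_0 \to \check P_0$. Its kernel $K_0$, the \emph{polarization scheme}, is finite and \'etale over $B_0$. The \emph{dual torus fibration} is the $\check P_0$-torsor
\[ \check\pi_0 : \check X_0 = X_0/K_0 \to B_0 . \]
Write $\Aut^\circ(X)$ for the group of automorphisms acting trivially on $H^2(X,\ZZ)$, and $\Aut^\circ(X/B)$ for the subgroup of those $g$ with $\pi \circ g = \pi$.

\begin{theorem}[{\cite[Thm 1.1]{Kim21}}] \label{thm:main}
Let $X$ be a compact hyper-K\"ahler manifold of $\Kn$, $\Kum_n$, OG10 or OG6-type, with a Lagrangian fibration $\pi : X \to B$.
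\begin{enumerate}
\item There is a subgroup $K \subset \Aut^\circ(X/B)$ whose action on $X_0$ identifies $K \times B_0$ with $K_0$. Thus $K_0$ extends to a constant group scheme over $B$ acting on all of $X$.
\item The morphism $\check\pi : \check X = X/K \to B$ is a compactification of $\check\pi_0$.
\item The space $\check X$ is a compact hyper-K\"ahler orbifold with Lagrangian fibration $\check\pi$. It has the same deformation space and period mapping as $X$.
\end{enumerate}
\end{theorem}

The third item is spelled out in Proposition~\ref{prop:quotient}. The difficulty lies in the first. The only earlier proof we know, that of \cite{Kim21}, reduces it to a model fibration. It shows that $\Aut^\circ(X/B)$ and its position in $P_0$ are invariant under deformations of $\pi$. It then invokes the classification of Lagrangian fibrations and of their polarization types \cite{Wie16, Wie18, MR21, MO22}, which rests on monodromy computations and the global Torelli theorem. In the Kummer case it ends with an explicit determination of both $\Aut^\circ(X/B)$ and $K_0$ on moduli spaces of sheaves.

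None of these steps is needed here. The Fujiki relation singles out a \emph{rational} class $\theta \in H^2(F,\QQ)$ whose Pfaffian is the Fujiki constant $c_X$. It is then enough to find $c_X^2$ fiberwise translations that pair integrally with $H_1(F,\ZZ)$ under $\theta$. The translations come from Schur's lemma, applied to $H^0(B,\mathcal O(1))$. The integrality comes from restricting integral classes to $F$: of degree $2$ for the O'Grady types, of degree $3$ for $\Kum_n$-type, and of degree $4$ for $\Kn$-type. To write down these classes we only need a diffeomorphism from $X$ to the standard example, which does not have to carry any Lagrangian fibration.

\begin{remark}
Several ideas below are borrowed. Computing the degree of $F$ from the Fujiki relation is standard. Identifying $K_0$ by an inclusion and a count of orders is how \cite{Kim21} treats OG6-type, building on \cite{MW17}. Theta groups of hyper-K\"ahler manifolds were introduced by O'Grady \cite{OG22}, after Mumford \cite{Mum66}. The commutator formula \eqref{eq:commutator} is O'Grady's \cite[\S 3]{OG22}, and we give a different proof of it. The real torus $J$ in Lemma~\ref{lem:kum integral} is a topological substitute for the Jacobian used in \cite{Wie18, Kim21}. Section~\ref{sec:dual} consists of standard arguments on quotients, as in \cite{Fuj83} and \cite[App.~B]{Kim21}. What we believe to be new is the use of classes of degree $3$ and $4$ to determine the polarization and its kernel, and the resulting proof without model fibrations.
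\end{remark}

\subsection{Structure of the paper}
Section~\ref{sec:criterion} gives a criterion for a group of automorphisms to equal $K_0$. We verify it for the O'Grady types in Section~\ref{sec:OG}, for $\Kum_n$-type in Section~\ref{sec:kum} and for $\Kn$-type in Section~\ref{sec:K3}. Section~\ref{sec:dual} studies the quotient and finishes the proof. Appendix~\ref{sec:primitive} recalls the proof of one quoted result that is available only in preprints.

\subsection{Notation and conventions}
The manifold $X$ has dimension $2n$ and symplectic form $\sigma$, and need not be projective. For $\Kum_n$-type we assume $n \ge 2$. As in \cite{Kim21}, the base of a Lagrangian fibration is smooth, hence $B = \PP^n$ \cite{Hwa08, GL14}. Put $H = \pi^*\mathcal O_B(1)$ and $h = c_1(H)$. The Beauville--Bogomolov form $q$ and the Fujiki constant $c_X$ satisfy
\begin{equation} \label{eq:fujiki}
\int_X x^{2n} = c_X \, \frac{(2n)!}{2^n\, n!} \, q(x)^n .
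\end{equation}
In particular $q(h) = 0$. We write $\dv(h)$ for the positive generator of $q(h, H^2(X,\ZZ))$. By \cite{Bea83, Rap07, Rap08}, the lattice $H^2(X,\ZZ)$ is even for all four types, $c_X = 1$ for $\Kn$ and OG10-type, and $c_X = n+1$ for $\Kum_n$ and OG6-type.

The letter $F$ denotes an arbitrary smooth fiber, and $\Lambda = H_1(F,\ZZ)$. Cohomology classes on a torus are regarded as alternating forms on its first homology, or as translation invariant differential forms.

For a compact K\"ahler surface $S$, the universal subscheme induces maps $\mu : H^i(S,\ZZ) \to H^i(S^{[m]},\ZZ)$. Over $\QQ$, the class $\mu(\alpha)$ is the pullback of
\[ \textstyle \sum_j \pr_j^*\alpha \in H^i(S^m,\QQ)^{\mathfrak S_m} = H^i(S^{(m)},\QQ) \]
by the Hilbert--Chow morphism $\rho : S^{[m]} \to S^{(m)}$. The exceptional divisor $E$ of $\rho$ has class $2\delta$, with $\delta$ integral. We keep the symbols $\mu$ and $\delta$ after restricting to a generalized Kummer variety $\Kum_n(S) \subset S^{[n+1]}$. The second integral cohomology of $S^{[n]}$ (for $S$ a K3 surface and $n \ge 2$) or of $\Kum_n(S)$ (for $S$ an abelian surface) is $\mu(H^2(S,\ZZ)) \oplus \ZZ\delta$, and
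\begin{equation} \label{eq:lattice}
q(\mu(\alpha) + k\delta) = \alpha^2 - 2(n-1)k^2 \quad\text{or}\quad \alpha^2 - 2(n+1)k^2 ,
\end{equation}
respectively \cite{Bea83, Rap08}.

\subsection{Quoted results}
The next three theorems hold for every compact hyper-K\"ahler manifold.

\begin{theorem}[Shen--Yin, Voisin {\cite{SY22}; see \cite[Thm 2.1]{HM22}}] \label{thm:restriction}
The image of $H^*(X,\QQ) \to H^*(F,\QQ)$ is the subalgebra generated by one ample class.
\end{theorem}

\begin{theorem}[{\cite{KOS26, KV26}}] \label{thm:primitive}
The class $h$ is primitive in $H^2(X,\ZZ)$.
\end{theorem}

\begin{theorem}[{\cite[Prop 9.1]{Huy99}, \cite[Thm 2.1]{HT13}}] \label{thm:HT}
The group $\Aut^\circ(X)$ is finite. In a smooth proper family of hyper-K\"ahler manifolds, these groups form a local system acting on the family.
\end{theorem}

By Ehresmann's theorem with an invariant connection, deformation equivalent hyper-K\"ahler manifolds are therefore related by a diffeomorphism that preserves $q$ and intertwines the actions of $\Aut^\circ$. Finally, we need the standard automorphisms of two examples.

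\begin{theorem}[{\cite{BNS11}, \cite[\S 5--6]{MW17}}] \label{thm:examples}
For an abelian surface $A$, the translations by $A[n+1]$ form a subgroup of $\Aut^\circ(\Kum_n(A))$. For $X$ of OG6-type, $\Aut^\circ(X) \cong (\ZZ/2)^{\oplus 8}$, and the fixed locus of each nontrivial element has dimension at most $2$.
\end{theorem}

\section{A criterion for the polarization scheme} \label{sec:criterion}
In this section we reduce the first item of Theorem~\ref{thm:main} to two conditions on a subgroup of $\Aut^\circ(X/B)$, and give one tool for each. Two observations are needed to state the conditions.

\begin{lemma} \label{lem:theta}
There is a rational ample class $\theta \in H^2(F,\QQ)$ such that
\[ x_{|F} = q(h,x)\,\theta \quad \text{for all } x \in H^2(X,\CC), \qquad \frac{1}{n!}\int_F \theta^n = c_X . \]
\end{lemma}
\begin{proof}
The class of $F$ is $h^n$, so \eqref{eq:fujiki} gives $\int_F x^n = \int_X h^n x^n = n!\, c_X\, q(h,x)^n$. The restriction map has image spanned by an ample class, so its kernel is $h^\perp$. This defines $\theta$ and gives both formulas. Taking $x$ K\"ahler shows that $\theta$ is ample.
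\end{proof}

\begin{lemma} \label{lem:translation}
The group $\Aut^\circ(X/B)$ acts on $F$ faithfully and by translations.
\end{lemma}
\begin{proof}
An element $g$ preserves $\sigma$ and $\pi$. Hence it preserves the Hamiltonian vector fields of local functions on $B$. These span $H^0(F,T_F)$, so $g_{|F}$ is a translation. If $g_{|F} = \id$, then the differential of $g$ at a point of $F$ is trivial on the tangent and normal spaces of $F$, so it is unipotent. As $g$ has finite order, $g = \id$.
\end{proof}

A subgroup $K \subset \Aut^\circ(X/B)$ can thus be written as $\Lambda_K/\Lambda$ for a lattice $\Lambda \subset \Lambda_K \subset \Lambda \otimes \QQ$.

\begin{definition}
We call $K \subset \Aut^\circ(X/B)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $|K| \ge c_X^2$, and
\item[(b)] $\theta(\Lambda, \Lambda_K) \subset \ZZ$ for every smooth fiber $F$.
\end{enumerate}
\end{definition}

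\begin{proposition} \label{prop:criterion}
Let $X$ be of one of the four types and let $K$ be admissible. Then $\theta$ is the class of $\lambda$, and the action of $K$ identifies $K \times B_0$ with $K_0$.
\end{proposition}
\begin{proof}
By (b), $\theta$ is integral. Its Pfaffian is $c_X < 2^n$, so it is primitive, and is therefore the class of $\lambda$. The fiber of $K_0$ is thus $\{ t : \theta(\Lambda,t) \subset \ZZ \}/\Lambda$, a group of order $c_X^2$. It contains $K$ by (b) and equals $K$ by (a). Each $g \in K$ defines a holomorphic section of $P_0$, given by $g \circ s - s$ for any local section $s$ of $X_0 \to B_0$. The resulting homomorphism $K \times B_0 \to K_0$ of finite \'etale group schemes is bijective on fibers, hence an isomorphism.
\end{proof}

Condition (b) is sometimes automatic.

\begin{lemma} \label{lem:div one}
If $\dv(h) = 1$, then every subgroup $K \subset \Aut^\circ(X/B)$ satisfies \textup{(b)}.
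\end{lemma}
\begin{proof}
Choose $x \in H^2(X,\ZZ)$ with $q(h,x) = 1$. By averaging, represent $x$ by a $K$-invariant closed form $\eta$, and write $\eta_{|F} = \theta + d\beta$ with $\beta$ also $K$-invariant. Let $v \in \Lambda$, and let $t \in \Lambda_K$ represent $g \in K$. Sliding a straight loop $\gamma \subset F$ of class $v$ along the vector $t$ sweeps out a cylinder $C \subset F$ with $\partial C = g\gamma - \gamma$. Since $X$ is simply connected, $\gamma$ bounds a $2$-chain $D$ in $X$. Then $C + D - gD$ is an integral cycle, and the invariance of $\eta$ and $\beta$ gives
\[ \ZZ \ni \int_{C + D - gD} \eta = \int_C \eta = \int_C \theta = \theta(t,v) . \qedhere \]
\end{proof}

For condition (a) we use theta groups. Let $\Gamma \subset \Aut^\circ(X)$ be abelian. Since $\Pic(X) \subset H^2(X,\ZZ)$, each $g \in \Gamma$ lifts to an automorphism of $H$, uniquely up to a scalar. Commutators of lifts define an alternating pairing $\epsilon^H : \Gamma \times \Gamma \to \CC^*$. Let $R \subset \Gamma$ be its radical. The lifts act on $V = H^0(X,H) \cong \CC^{n+1}$, and $\pi$ is the morphism defined by $V$. So $g$ lies in $\Aut^\circ(X/B)$ as soon as its lifts act on $V$ by scalars.

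\begin{lemma} \label{lem:schur}
The space $V$ is a direct sum of subspaces of dimension $[\Gamma : R]^{1/2}$, on each of which the lifts of elements of $R$ act by scalars.
\end{lemma}
\begin{proof}
The lifts with determinant $1$ on $V$ form a finite group whose center is the preimage of $R$. Decompose $V$ into irreducible representations, and let $\chi$ be the character of one of them. By Schur's lemma the center acts on it by scalars, so $|\chi| = \chi(1)$ on the center. A noncentral element is conjugate to a nontrivial scalar multiple of itself, so $\chi$ vanishes on it. The relation $\langle \chi,\chi \rangle = 1$ now reads $\chi(1)^2 = [\Gamma : R]$.
\end{proof}

\section{The polarization scheme for the O'Grady types} \label{sec:OG}
We begin with the cases in which the lattice forces $\dv(h) = 1$.

\begin{proposition} \label{prop:OG}
An admissible subgroup exists if $X$ is of OG6-type. The trivial subgroup is admissible if $X$ is of OG10-type, or of $\Kn$-type with $n \le 2$.
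\end{proposition}
\begin{proof}
Let $d = \dv(h)$. As $h$ is primitive and isotropic, adjoining $h/d$ to $H^2(X,\ZZ)$ gives an even overlattice of index $d$. Hence $d^2$ divides the discriminant of $H^2(X,\ZZ)$. For K3, $\mathrm{K3}^{[2]}$ and OG10-type the discriminant is $1$, $2$ and $3$ up to sign, so $d = 1$. For OG6-type the discriminant is $4$ up to sign and the signature is $(3,5)$ \cite{Rap07, Rap08}. No even unimodular lattice has this signature, so again $d = 1$. By Lemma~\ref{lem:div one} only (a) remains, and it is trivial when $c_X = 1$.

For OG6-type, apply Lemma~\ref{lem:schur} to $\Gamma = \Aut^\circ(X) \cong (\ZZ/2)^{\oplus 8}$. The space $V \cong \CC^4$ has $r \in \{1,2,4\}$ summands of dimension $4/r$, and $|R| = 16r^2$. Lift each $g \in R$ so that it acts trivially on the first summand. The square of this lift is a scalar, hence is $1$, so the lift acts on the other summands by signs. The kernel $K$ of the resulting homomorphism $R \to \{\pm 1\}^{r-1}$ lies in $\Aut^\circ(X/B)$, and $|K| \ge 16r^2/2^{r-1} \ge 16 = c_X^2$.
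\end{proof}

\section{The polarization scheme for generalized Kummer type} \label{sec:kum}
The aim of this section is the following proposition, which is the main case of the theorem.

\begin{proposition} \label{prop:kum}
An admissible subgroup exists if $X$ is of $\Kum_n$-type.
\end{proposition}

Put $N = n+1 = c_X$ and fix an abelian surface $A$. By Theorems~\ref{thm:HT} and \ref{thm:examples}, we may identify $X$ with $\Kum_n(A)$ \emph{as a smooth manifold}, in such a way that $q$ is preserved and $\Gamma = A[N]$ becomes a subgroup of $\Aut^\circ(X)$. The map
\[ \Phi : X \times A \to A^{[N]}, \qquad (Z,a) \mapsto Z - a \]
is the quotient by the diagonal action of $\Gamma$, which is free. We have $\Phi^*\delta = \delta$. For $\alpha \in H^2(A,\ZZ)$ and $\xi,\xi',\xi'' \in H^1(A,\ZZ)$, we have in $H^*(X,\QQ) \otimes H^*(A,\QQ)$
\begin{align}
\Phi^*\mu(\alpha) &= \mu(\alpha) + N\alpha , \label{eq:degree two} \\
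\Phi^*\mu(\xi\xi'\xi'') &= \mu(\xi\xi'\xi'') - \mu(\xi'\xi'')\,\xi - \mu(\xi''\xi)\,\xi' - \mu(\xi\xi')\,\xi'' - N\xi\xi'\xi'' . \label{eq:degree three}
\end{align}
Indeed, these can be checked on $\{ z \in A^N : \sum z_j = 0 \} \times A$. There $\pr_j^*\xi$ pulls back to $\pr_j^*\xi - \xi$. Expand the products, sum over $j$, and use $\sum_j \pr_j^*\xi = 0$.

Write $h = \mu(\ell) + k\delta$. Since $h$ is nonzero and isotropic, $\ell \ne 0$. By the normal form of alternating forms, $W = H_1(A,\ZZ)$ has an oriented basis $u_1,\dots,u_4$, with dual basis $\xi_1,\dots,\xi_4$, such that
\[ \ell = d_1\,\xi_1\xi_2 + e\,\xi_3\xi_4, \qquad d_1 > 0, \quad d_1 \mid e . \]
By \eqref{eq:lattice} we have $d_1 e = Nk^2$, and the primitivity of $h$ means $\gcd(d_1,k) = 1$. Hence $d_1^2 \mid N$. Setting $d_2 = N/d_1$, we get $e = d_2k^2$ and $\gcd(e,N) = d_2$. Define
\begin{equation} \label{eq:K}
K = W_K/W \subset \Gamma, \qquad W_K = \Big\langle \frac{u_1}{d_1},\ \frac{u_2}{d_1},\ \frac{u_3}{d_2},\ \frac{u_4}{d_2} \Big\rangle .
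\end{equation}
This group has order $N^2 = c_X^2$. Proposition~\ref{prop:kum} therefore follows from the next two lemmas.

\begin{lemma} \label{lem:kum fiberwise}
The group $K$ is contained in $\Aut^\circ(X/B)$.
\end{lemma}
\begin{proof}
Give the real torus $A$ the new complex structure $iu_1 = u_2$, $iu_3 = u_4$, for which $\ell$ has type $(1,1)$. Together with the complex structure of $X$, this makes $A^{[N]} = (X \times A)/\Gamma$ a compact K\"ahler manifold in a new way. By \eqref{eq:degree two}, the integral class $\mu(\ell) + k\delta$ on it pulls back to $h + N\ell$. So this class has type $(1,1)$ and comes from a line bundle. Since $H^1(X,\mathcal O_X) = 0$, the pullback of that bundle is $H \boxtimes L$ for a line bundle $L$ on $A$ with $c_1(L) = N\ell$.

Being a pullback from the quotient, $H \boxtimes L$ is $\Gamma$-linearized. The commutator pairings of $H$ and $L$ on $\Gamma$ are therefore inverse to each other. The classical formula for the pairing of $L$ \cite[Prop 6.3.1]{BL04} gives, with a sign depending only on conventions,
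\begin{equation} \label{eq:commutator}
\epsilon^H(a,b) = \exp\big( \pm 2\pi i\, N\ell(a,b) \big) \qquad \text{for } a,b \in \tfrac1N W .
\end{equation}
Since $\gcd(d_1,N) = d_1$ and $\gcd(e,N) = d_2$, the radical of this pairing is $K$. Now $[\Gamma : K]^{1/2} = N = \dim V$, so Lemma~\ref{lem:schur} shows that the lifts of $K$ act on all of $V$ by scalars.
\end{proof}

\begin{lemma} \label{lem:kum integral}
We have $\theta(\Lambda,\Lambda_K) \subset \ZZ$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:kum fiberwise} and \ref{lem:translation}, $K$ acts on $F \times A$ by translations. So $J = (F \times A)/K$ is a real torus, with lattice
\[ \Lambda_J = \{ (t,a) \in \Lambda_K \times W_K : t \text{ and } a \text{ represent the same element of } K \} . \]
The restriction of $\Phi$ to $F \times A$ factors through $J$. Hence the $3$-forms
\[ \psi_j = -\Phi^*\mu(\xi_j\xi_3\xi_4)_{|F \times A}, \qquad j = 1,2, \]
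take integer values on $\Lambda_J$. We compute them by \eqref{eq:degree three}. The first term vanishes on $F$ by Theorem~\ref{thm:restriction}, because it has odd degree. By Lemma~\ref{lem:theta} we have $\mu(\alpha)_{|F} = (\alpha \cdot \ell)\,\theta$. This is $d_1\theta$ for $\alpha = \xi_3\xi_4$, and zero for $\alpha = \xi_4\xi_j$ or $\xi_j\xi_3$. Therefore
\[ \psi_j = (d_1\xi_j) \wedge (\theta + d_2\,\xi_3\xi_4) . \]

Choose $w_j \in \Lambda_J$ with second component $u_j/d_1$. Let $v \in \Lambda$, and let $w = (t,a) \in \Lambda_J$ satisfy $\xi_j(a) = 0$. The linear form $d_1\xi_j$ takes the values $1,0,0$ on $w_j$, $(v,0)$, $w$. Thus
\[ \theta(v,t) = \psi_j\big( w_j, (v,0), w \big) \in \ZZ . \]
Every element of $\Lambda_J$ is the sum of an element killed by $\xi_1$ and a multiple of $w_1$, which is killed by $\xi_2$. Hence $\theta(v,t) \in \ZZ$ for all $(t,a) \in \Lambda_J$. The projection $\Lambda_J \to \Lambda_K$ is surjective, and the lemma follows.
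\end{proof}

\section{The polarization scheme for \texorpdfstring{$\Kn$}{K3[n]}-type} \label{sec:K3}
The remaining case comes down to one intersection number on a Hilbert scheme.

\begin{proposition} \label{prop:K3}
If $X$ is of $\Kn$-type with $n \ge 3$, then $\theta$ is integral. That is, the trivial subgroup is admissible.
\end{proposition}

Fix a K3 surface $S$ with $\Pic(S) = 0$, and identify $X$ with $S^{[n]}$ as a smooth manifold by a deformation. Write $h = \mu(\ell) + k\delta$, so that $\ell \neq 0$ and $\ell^2 = 2(n-1)k^2$. Consider the class $y = \mu(\pt) \in H^4(X,\ZZ)$.

\begin{lemma} \label{lem:degree four}
We have $y_{|F} = k^2\theta^2/2$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:restriction}, $y_{|F} = c\,\theta^2$ for some $c \in \QQ$. As $\Pic(S) = 0$, there is $\tau \in H^{2,0}(S)$ with $\tau \cdot \ell = 1$. Then $\mu(\tau)_{|F} = \theta$, and therefore
\[ n!\,c = \int_X y\,\mu(\tau)^{n-2}h^n = \sum_j \binom nj k^j I_j , \qquad I_j = \int_{S^{[n]}} y\,\mu(\tau)^{n-2}\mu(\ell)^{n-j}\delta^j . \]
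In the complex structure of $S^{[n]}$, the class $y\,\mu(\tau)^{n-2}\delta^j$ has type $(2n-2+j,\,2+j)$. Hence $I_j = 0$ for $j \ge 3$.

The other three terms can be computed on $S^{(n)}$. Over a general point of the diagonal $\Delta \subset S^{(n)}$, the fiber of $E \to \Delta$ is a rational curve on which $E$ has degree $-2$. Thus $\rho_*\delta = 0$ and $\rho_*\delta^2 = -\frac12[\Delta]$ in homology. In particular $I_1 = 0$. Let a subscript $i$ denote pullback from the $i$-th factor of a power of $S$. Then
\[ I_0 = \frac1{n!}\int_{S^n} \Big(\sum \pt_i\Big)\Big(\sum \tau_i\Big)^{n-2}\Big(\sum \ell_i\Big)^n = \frac{n(n-1)}{n!} \cdot (n-2)! \cdot \frac{n!}{2}\,\ell^2 = n!\,(n-1)k^2 , \]
because $\tau^2 = 0$, so that in a nonzero monomial one factor of $S^n$ carries $\pt$, one carries $\ell^2$, and all the others carry $\tau\ell$. For $I_2$, use the map $S^{n-1} \to \Delta$, $(z_0,\dots,z_{n-2}) \mapsto 2z_0 + z_1 + \dots + z_{n-2}$, which has degree $(n-2)!$. With sums over $1 \le i \le n-2$, we get
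\begin{align*}
I_2 &= -\frac{1}{2\,(n-2)!}\int_{S^{n-1}} \Big(2\pt_0 + \sum \pt_i\Big)\Big(2\tau_0 + \sum \tau_i\Big)^{n-2}\Big(2\ell_0 + \sum \ell_i\Big)^{n-2} \\
&= -\frac{(n-2)!}{2}\,\big(2 + 4(n-2)\big) = -(n-2)!\,(2n-3) ,
\end{align*}
because now one factor carries $\pt$ and all the others carry $\tau\ell$. Altogether $c = (n-1)k^2 - \frac12(2n-3)k^2 = k^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K3}]
Let $d$ be the largest integer dividing $\ell$. Then $\gcd(d,k) = 1$, since $h$ is primitive. As $H^2(S,\ZZ)$ is unimodular, it contains a class $\alpha$ with $\alpha \cdot \ell = d$, and so $d\theta = \mu(\alpha)_{|F}$ is integral. On a torus, the square of an integral class of degree two is divisible by $2$. Thus $d^2\theta^2/2$ is integral. So is $k^2\theta^2/2$ by Lemma~\ref{lem:degree four}, and hence so is $\theta^2/2$.

In a suitable basis of $H^1(F,\ZZ)$ we have $\theta = \sum_{i=1}^n e_i\,\zeta_i\zeta_{n+i}$ with rational numbers $0 < e_1 \le \dots \le e_n$. Their product is $c_X = 1$. The integrality of $\theta^2/2$ gives $e_1e_2 \ge 1$, and hence $e_2 \ge 1$. The numbers $e_1e_2, e_3, \dots, e_n$ are thus at least $1$ and have product $1$, so they all equal $1$. Since $n \ge 3$, we get $1 \le e_2 \le e_3 = 1$. Therefore every $e_i$ is $1$.
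\end{proof}

\section{The dual Lagrangian fibration} \label{sec:dual}
Let $K$ be the admissible subgroup constructed above, and let $p : X \to \check X = X/K$ be the quotient map. The following proposition is the precise form of the third item of Theorem~\ref{thm:main}.

\begin{proposition} \label{prop:quotient}
\leavevmode
\begin{enumerate}
\item $\check X$ is a primitive symplectic orbifold: it is a compact K\"ahler space with quotient singularities in codimension at least $4$, it has no nonzero reflexive $1$-form, and its reflexive $2$-forms are spanned by a symplectic form. It is also a simply connected irreducible symplectic variety.
\item $\check\pi : \check X \to B$ is a Lagrangian fibration.
\item $K$ acts fiberwise on the universal deformation $\mathcal X \to \Def(X)$, and $\mathcal X/K \to \Def(X)$ is the universal locally trivial deformation of $\check X$.
\item $p^* : H^2(\check X,\QQ) \to H^2(X,\QQ)$ is a Hodge isometry, and it identifies the period mappings of the two families.
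\end{enumerate}
\end{proposition}
\begin{proof}
(1) We first show that the fixed locus $X^g$ has codimension at least $4$ for $g \in K \setminus \{\id\}$. For $\Kn$ and OG10-type $K$ is trivial, and for OG6-type this is Theorem~\ref{thm:examples}. For $\Kum_n$-type, let $g \in A[N]$ have order $m \ge 2$. Its fixed locus in $A^{[N]}$ is $(A/\langle g \rangle)^{[N/m]}$, of codimension $2N - 2N/m \ge N \ge 3$. The preimage of this locus under the covering $\Phi$ is $X^g \times A$. So the codimension of $X^g$ is at least $3$, and it is even because $g$ is symplectic.

The quotient $\check X$ is a compact K\"ahler orbifold. Since $p$ is quasi-\'etale, the reflexive forms on $\check X$ are the $K$-invariant holomorphic forms on $X$, and these form the algebra $\CC[\sigma]$. The locus $U \subset X$ where $K$ acts freely is simply connected. By purity, a connected normal finite quasi-\'etale cover of $\check X$ is \'etale over $U/K$, so it is $X/K'$ for a subgroup $K' \subset K$. Its algebra of reflexive forms is again $\CC[\sigma]$, which is what it means for $\check X$ to be irreducible symplectic. Each $g \in K$ has holomorphic Lefschetz number $n+1$, and hence has a fixed point. So $\check X$ is simply connected by \cite{Arm68}.

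(2) The fibers of $\check\pi$ are the images of those of $\pi$ under the finite map $p$. They are therefore connected and Lagrangian.

(3) By universality, $K$ acts on $\mathcal X \to \Def(X)$. The germ $\Def(X)$ is smooth, and $K$ acts trivially on its tangent space $H^1(X,T_X) \cong H^{1,1}(X)$. So $K$ acts trivially on $\Def(X)$. Averaging local fiber coordinates linearizes the action of each stabilizer over $\Def(X)$. Thus $\mathcal X/K$ is a locally trivial deformation of $\check X$.

The space $\check X$ has a universal locally trivial deformation, over a smooth germ with tangent space $H^1(\check X,T_{\check X})$ \cite[\S 4]{BL22}. As $p$ is quasi-\'etale, $T_{\check X} = (p_*T_X)^K$. The Kodaira--Spencer map of $\mathcal X/K$ is the resulting isomorphism $H^1(X,T_X) = H^1(X,T_X)^K \cong H^1(\check X,T_{\check X})$. Hence the classifying map is an isomorphism of germs.

(4) For every $t \in \Def(X)$, pullback gives an isomorphism of Hodge structures $H^2(X_t/K,\QQ) \cong H^2(X_t,\QQ)^K = H^2(X_t,\QQ)$, compatible with parallel transport. The form $q \circ p^*$ satisfies \eqref{eq:fujiki} on $\check X$ with constant $c_X/|K| = 1/c_X$, so it is a Beauville--Bogomolov form of $\check X$.
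\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:OG}, \ref{prop:kum} and \ref{prop:K3} provide an admissible subgroup $K$ in every case, and Proposition~\ref{prop:criterion} gives (1). Consequently the dense open subset $\check\pi^{-1}(B_0) = X_0/K$ of the compact space $\check X$ equals $X_0/K_0$, which is (2). Item (3) is Proposition~\ref{prop:quotient}.
\end{proof}

\begin{remark}
The group $K$ determines the polarization type of $\pi$. We thus recover the results of \cite{Wie16, Wie18, MR21, MO22}: the polarization is principal for $\Kn$ and OG10-type, and has type $(1,2,2)$ for OG6-type. For $\Kum_n$-type, \eqref{eq:K} gives the type $(1,\dots,1,d_1,d_2)$, where $d_1 = \dv(h)$ and $d_1d_2 = n+1$.
\end{remark}

\appendix
\section{Primitivity of the hyperplane class} \label{sec:primitive}
Theorem~\ref{thm:primitive} is due to Kim--Oguiso--Shinder \cite{KOS26} and Kamenova--Verbitsky \cite{KV26}. For the reader's convenience we recall the method of \cite{KOS26}.

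The statement is topological, so by \cite{Mat16} we may deform $\pi$ and assume that $X$ is projective. Suppose $H \cong L^{\otimes m}$ with $m \ge 2$. The sheaves $\mathcal E_i = R^i\pi_*L$ are locally free by Koll\'ar's theorems \cite{Kol86} (see \cite[\S 2]{KOS26}). The rank of $\mathcal E_i$ is at most $\binom ni$, because $L_{|F}$ is torsion. Koll\'ar's vanishing theorem \cite[Cor 10.15]{Kol95} gives $H^a(B,R^i\pi_*L^{\otimes j}) = 0$ for $a,j > 0$. Thus $H^a(B,\mathcal E_i(t)) = 0$ for $a > 0$ and $t \ge 0$. By the duality $\mathcal E_i^\vee \otimes \omega_B \cong R^{n-i}\pi_*L^{-1}$, the same group vanishes for $a < n$ and $t < 0$. Horrocks's criterion now shows that $\mathcal E_i$ is a sum of line bundles $\mathcal O(-j)$ with $0 \le j \le n$.

Since $q(h) = 0$, Riemann--Roch \cite[\S 1.11]{Huy99} gives $\chi(L \otimes H^{\otimes t}) = n+1$ for all $t$. In the Grothendieck group of $\PP^n$ this means
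\[ \sum_i (-1)^i[\mathcal E_i] = (n+1)[\mathcal O_{\pt}] = (n+1)\sum_{j=0}^n (-1)^j\binom nj[\mathcal O(-j)] . \]
The classes $[\mathcal O(-j)]$ for $0 \le j \le n$ form a basis, so the ranks of the $\mathcal E_i$ add up to at least $(n+1)2^n$. But they add up to at most $2^n$, a contradiction.

\end{document}
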